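# Unitary and co-isometric weighted composition operators on the Hilbert ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartz and Tornes proved that a unitarily invariant space on the unit ball of $\mathbb C^d$, $d<\infty$, has only trivial unitary or co-isometric weighted composition operators, unless its kernel is $(1-\langle z,w\rangle)^{-\gamma}$. They left two problems open for $d=\infty$, and we solve both. For unitary operators, the dichotomy holds in every dimension with no extra hypothesis, and it extends to operators between two different spaces. For co-isometries it fails when $d=\infty$. The kernel $h(\langle z,w\rangle)$ then admits a non-trivial co-isometry exactly when $h\circ p=ch$ for a constant $c$ and a probability generating function $p$ with $0<p(0)<1$.

## 1. Introduction

Let $d\in\mathbb N\cup\{\infty\}$, and let $\mathbb B_d$ be the open unit ball of $\mathbb C^d$, where $\mathbb C^\infty=\ell^2$. Call a power series $h(t)=\sum h_nt^n$ *admissible* if it converges on the unit disc $\mathbb D$ and $h_0=1$, $h_1>0$, $h_n\ge0$. Put $h(1)=\sum h_n\in(1,\infty]$.

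Let $\mathcal H(h)$ be the Hilbert space of functions on $\mathbb B_d$ with reproducing kernel $h(\langle z,w\rangle)$. For $h(t)=(1-t)^{-\gamma}$, $\gamma>0$, we write $\mathcal H_\gamma$. Given $\delta:\mathbb B_d\to\mathbb C$ and $\phi:\mathbb B_d\to\mathbb B_d$, let
$$W_{\delta,\phi}F=\delta\cdot(F\circ\phi).$$
We call $W_{\delta,\phi}$ *trivial* if $\phi$ is a linear isometry and $\delta$ is a unimodular constant. Let $\varphi_a$ be the standard involutive automorphism of $\mathbb B_d$ that exchanges $0$ and $a$.

### Known results

On $\mathcal H_\gamma$, the symbols $\phi$ of unitary operators $W_{\delta,\phi}$ are exactly the automorphisms of the ball. The symbols of co-isometries are exactly the maps $\varphi_a\circ V$ with $V$ a linear isometry. This is due to Le [Le] for $d<\infty$ and to Hartz and Tornes [HT, Section 4] for $d=\infty$.

For every other space and $d<\infty$, all co-isometric $W_{\delta,\phi}$ are trivial. Martín, Mas and Vukotić [MMV] proved this for $d=1$, and the general case is the main theorem of [HT].

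For $d=\infty$, Hartz and Tornes obtained this conclusion when the kernel is bounded, or when $\phi$ is assumed to be an automorphism [HT, Propositions 5.2 and 5.3]. They left two problems open for unbounded kernels on $\mathbb B_\infty$.

1. Is every unitary $W_{\delta,\phi}$ trivial if the space is not an $\mathcal H_\gamma$? (See the paragraph after [HT, Theorem 1.3].)
2. Does every co-isometric $W_{\delta,\phi}$ have $\phi=\varphi_a\circ V$ with $V$ a linear isometry? (This is [HT, Question 5.6].)

The later work that I know of concerns finitely many variables. Dahlin and Nyberg [DN] study the analogous problem on the polydisc. Masuda [Mas], extending [Ha], classifies weighted Hardy spaces on finite-dimensional balls up to isomorphisms with bijective symbol.

### New results

The first theorem removes the restriction $d<\infty$ from the unitary dichotomy and solves Problem 1.

**Theorem A.** *Let $d\in\mathbb N\cup\{\infty\}$, and let $h$ be admissible and not of the form $(1-t)^{-\gamma}$. Then $W_{\delta,\phi}$ is unitary on $\mathcal H(h)$ if and only if $\phi$ is a linear unitary and $\delta$ is a unimodular constant.*

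We deduce it from a theorem about two spaces. Call an admissible $h$ a *model*, with parameter $\rho\in\mathbb R$, if
$$(1-\rho t)h'(t)=h_1h(t).$$
This means $h=(1-\rho t)^{-h_1/\rho}$, or $h=e^{h_1t}$ when $\rho=0$. Necessarily $\rho\le1$, since $h,h'>0$ on $[0,1)$. For $0\ne a\in\mathbb B_d$, let $P_a$ be the orthogonal projection onto $\mathbb Ca$, and put
$$\varphi_a^\rho(x)=\frac{a-Tx}{1-\rho\langle x,a\rangle},\qquad T=P_a+\sqrt{1-\rho\|a\|^2}\,(I-P_a).$$
Thus $\varphi_a^1=\varphi_a$.

**Theorem B.** *Let $d\in\mathbb N\cup\{\infty\}$ and let $h,k$ be admissible. If $d=\infty$, assume that $h$ is not affine. There is a unitary $W_{\delta,\phi}:\mathcal H(h)\to\mathcal H(k)$ if and only if $k(t)=h(st)$ for some $s\in(0,1]$.*

*For each such operator, with $a=\phi(0)$, there is a linear unitary $U$ such that one of the following holds:*

1. *$a=0$, $\phi=\sqrt s\,U$, and $\delta$ is a unimodular constant;*
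2. *$a\ne0$, $h$ is a model with some parameter $\rho$, and $\phi(z)=\varphi_a^\rho(\sqrt s\,Uz)$.*

No regularity of the coefficients and no surjectivity of $\phi$ is assumed. Affine $h$ must be excluded when $d=\infty$ (Remark 3.3). For $d<\infty$, Theorem B overlaps with [Ha, HT, Mas]; the novelty claimed here is the case $d=\infty$.

The next theorem determines the spaces on $\mathbb B_\infty$ that have non-trivial co-isometries, and it answers Problem 2 in the negative. A *probability generating function* (pgf) is a series $p(t)=\sum p_nt^n$ with $p_n\ge0$ and $\sum p_n=1$.

**Theorem C.** *Let $d=\infty$, let $h$ be admissible, and let $0\ne a\in\mathbb B_\infty$.*

1. *There is a co-isometry $W_{\delta,\phi}$ on $\mathcal H(h)$ with $\phi(0)=a$ if and only if there is a pgf $p$, necessarily unique, such that*
$$p(0)=\|a\|^2,\qquad h\circ p=h(\|a\|^2)\,h.\tag{S}$$
2. *For any such co-isometry, $\phi=\varphi_a\circ V$ for some linear isometry $V$ if and only if $p$ is affine.*
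3. *A pgf $p$ with $p(0)>0$ satisfies (S) for some admissible $h$ and some $a$ if and only if $p'(0)>0$ and $p'(1)\le1$.*

**Example.** Let $h(t)=\frac12+\frac1{2(1-t)}$. Then $\mathcal H(h)$ is the Drury–Arveson space with an equivalent norm. It is a complete Pick space, since $1-1/h=t/(2-t)$ has non-negative coefficients. The pgf $p(t)=2/(3-t)$ satisfies $h\circ p=2h$. Identify $\ell^2$ with $\bigoplus_{n\ge0}(\ell^2)^{\otimes n}$. Then
$$\phi(z)=\bigoplus_{n\ge0}\sqrt{2/3^{n+1}}\;z^{\otimes n},\qquad\delta=1/\sqrt2$$
define a co-isometry, by the criterion (1) below. The set $\phi(\mathbb De_1)$ spans an infinite-dimensional space, whereas $\varphi_a(V\mathbb De_1)\subset\operatorname{span}\{a,Ve_1\}$. So $\phi$ is not of the form $\varphi_a\circ V$.

We also identify the spaces on which co-isometries move the origin to every point.

**Theorem D.** *For $d=\infty$ and admissible $h$, the following are equivalent.*

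1. *Every $a\in\mathbb B_\infty$ equals $\phi(0)$ for some co-isometry $W_{\delta,\phi}$ on $\mathcal H(h)$.*
2. *This holds for a sequence of non-zero points $a$ with $\|a\|\to0$.*
3. *$h(1)=\infty$, and all Taylor coefficients of $h/h'$ at $0$ of order at least $2$ are non-negative.*

Among these spaces, the $\mathcal H_\gamma$ are those for which all the coefficients in part 3 vanish.

Theorems C and D describe the spaces and the possible points $\phi(0)$. They do not list all co-isometries, and the last theorem shows that the weights can be very flexible. Throughout, a *polynomial* is an element of the unital algebra generated by the continuous linear functionals.

**Theorem E.** *Let $d=\infty$ and $h(t)=\exp((1-t)^{-1/2}-1)$. For every polynomial $q$ and all sufficiently small $\varepsilon>0$, there is a co-isometry $W_{\delta,\phi}$ on $\mathcal H(h)$ with $\delta=\exp(-\frac12-\varepsilon q)$.*

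The proof in [HT] uses the fact that an injective holomorphic self-map of the ball has open range, which fails for $d=\infty$. Injectivity of the operator is not an obvious substitute: a holomorphic curve can be a uniqueness set for $\mathcal H_1$ on $\mathbb B_\infty$ [MS]. We instead expand the kernel identity to second order, in the spirit of Calabi [Ca]. When $\phi(0)\neq0$, this yields either a differential equation for $h$ or a quadric containing the range of $\phi$.

## 2. A second-order identity

We use the following standard facts. Elements of $\mathcal H(h)$ are holomorphic. If $h_n>0$, then $\mathcal H(h)$ contains all homogeneous polynomials of degree $n$. Holomorphic functions on a ball obey the identity theorem and form an integral domain; for $d=\infty$, this follows by restricting to finite-dimensional subspaces.

By [HT, Lemma 2.1], $W=W_{\delta,\phi}:\mathcal H(h)\to\mathcal H(k)$ is a well-defined co-isometry if and only if
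$$k(\langle z,w\rangle)=\delta(z)\overline{\delta(w)}\,h(\langle\phi(z),\phi(w)\rangle)\qquad(z,w\in\mathbb B_d).\tag{1}$$
When $h=k$, a co-isometry is trivial if and only if $\phi(0)=0$, and a trivial one is unitary if and only if $\phi$ is onto [HT, Lemmas 3.1–3.3]. These statements include $d=\infty$.

For the rest of this section, assume (1). Then $\delta$ has no zeros. Since $\delta=W1$ and $\delta\langle\phi,\eta\rangle=W\langle\cdot,\eta\rangle$, both $\delta$ and the bounded map $\phi$ are holomorphic. Put
$$a=\phi(0),\qquad c=h(\|a\|^2),\qquad f(z)=\langle\phi(z),a\rangle,\qquad v=\delta(0)/\delta.$$
Setting $w=0$ in (1) gives $|\delta(0)|^2=1/c$ and $h\circ f=cv$. In particular, $h\circ f$ has no zeros, and (1) becomes
$$h(\langle\phi(z),\phi(w)\rangle)=c\,v(z)\overline{v(w)}\,k(\langle z,w\rangle)=h(f(z))\overline{v(w)}\,k(\langle z,w\rangle).\tag{2}$$

For each $r<1$, the maximum principle gives a point $z$ with $\|z\|=r$ and $|v(z)|\ge1$. Taking $w=z$ in (2) and letting $r\to1$, we obtain
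$$c\,k(1)\le h(1).\tag{3}$$
In particular, if $h=k$ and $a\ne0$, then $c>1$ and so $h(1)=\infty$.

Write the homogeneous expansions as $\phi=\sum\phi_n$ and $v=\sum v_n$, and put $A=\phi_1$. Set $w=\lambda\xi$ in (2) and compare the coefficients of $\bar\lambda$ and $\bar\lambda^2$. With $f=f(z)$ and $\phi=\phi(z)$, we get
$$h'(f)\langle\phi,A\xi\rangle=h(f)\big(k_1\langle z,\xi\rangle+\overline{v_1(\xi)}\big),\tag{4}$$
$$h'(f)\langle\phi,\phi_2(\xi)\rangle+\tfrac12h''(f)\langle\phi,A\xi\rangle^2=h(f)\big(k_2\langle z,\xi\rangle^2+k_1\overline{v_1(\xi)}\langle z,\xi\rangle+\overline{v_2(\xi)}\big).\tag{5}$$
If $A\xi=0$, then (4) shows that $z\mapsto\langle z,\xi\rangle$ is constant. Hence $A$ is injective.

Define
$$\kappa=2k_2/k_1^2,\qquad E=hh''-\kappa(h')^2.$$
Let $C$ and $\beta$ be the symmetric bilinear maps determined by
$$C(\xi,\xi)=2(1-\kappa)v_1(\xi)A\xi-2\phi_2(\xi),\qquad\beta(\xi,\xi)=2v_2(\xi)+(\kappa-2)v_1(\xi)^2.$$

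**Lemma 2.1.** *For all $\xi,\eta\in\mathbb C^d$, the following holds on $\mathbb B_d$:*
$$E(f)\langle\phi,A\xi\rangle\langle\phi,A\eta\rangle=(hh')(f)\langle\phi,C(\xi,\eta)\rangle+h(f)^2\,\overline{\beta(\xi,\eta)}.\tag{6}$$
*If $E\equiv0$, then $h$ is a model.*

*Proof.* Put $Z=k_1\langle z,\xi\rangle+\overline{v_1(\xi)}$. Twice the bracket on the right of (5) equals
$$\kappa Z^2+2(1-\kappa)\overline{v_1(\xi)}Z+\overline{\beta(\xi,\xi)}.$$
Multiply (5) by $2h(f)$ and substitute $h(f)Z=h'(f)\langle\phi,A\xi\rangle$ from (4). This gives (6) for $\eta=\xi$, and polarization gives the general case.

If $E\equiv0$, then $(h/h')'=1-\kappa$ near $0$. So $h$ is a model with $\rho=h_1(\kappa-1)$. ∎

## 3. Unitary operators

In Proposition 3.1 and in the proof of Theorem B, $W:\mathcal H(h)\to\mathcal H(k)$ is unitary, and $h$ is not affine if $d=\infty$. For $d=\infty$ we then have:

**(Q)** *No non-zero homogeneous quadratic polynomial vanishes on $\phi(\mathbb B_\infty)$.*

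Indeed, choose $n\ge2$ with $h_n>0$. If $Q$ were such a polynomial, then $x_1^{n-2}Q(x)$ would be a non-zero element of $\ker W$.

**Proposition 3.1.** *If $a\ne0$, then $h$ is a model.*

*Proof.* We show that $E\equiv0$.

*Case $d<\infty$.* The map $A$ is invertible, so $\phi(\mathbb B_d)$ has an interior point. Fix $\xi\ne0$. By (6) and the identity theorem, for all $x\in\mathbb B_d$,
$$E(\langle x,a\rangle)\langle x,A\xi\rangle^2=(hh')(\langle x,a\rangle)\langle x,C(\xi,\xi)\rangle+h(\langle x,a\rangle)^2\,\overline{\beta(\xi,\xi)}.$$
The left side is $O(\|x\|^2)$ at $0$. The constant term therefore gives $\beta(\xi,\xi)=0$, and the linear term then gives $C(\xi,\xi)=0$. So the left side vanishes identically. Since $A\xi\ne0$ and $a\ne0$, we get $E\equiv0$.

*Case $d=\infty$.* A quadratic form on a complex vector space of dimension at least two has a non-trivial zero. Choose $0\ne\xi\in\ker v_1$ with $\beta(\xi,\xi)=0$. Then choose $\eta$, linearly independent of $\xi$, with $\beta(\xi,\eta)=0$. Consider the linear functionals
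$$\ell_1=\langle\cdot,A\xi\rangle,\quad\ell_2=\langle\cdot,A\eta\rangle,\quad m_1=\langle\cdot,C(\xi,\xi)\rangle,\quad m_2=\langle\cdot,C(\xi,\eta)\rangle.$$
By (6),
$$E(f)\,\ell_1(\phi)\,\ell_j(\phi)=(hh')(f)\,m_j(\phi)\qquad(j=1,2).\tag{7}$$
Since $(hh')(f(0))>0$, it follows that $m_1\ell_2-m_2\ell_1$ vanishes on the range of $\phi$. By (Q), $m_1\ell_2=m_2\ell_1$.

The functionals $\ell_1,\ell_2$ are independent because $A$ is injective. Hence $m_1$ vanishes on $\ker\ell_1$, so $m_1=\theta\ell_1$ for a scalar $\theta$.

By (4) and $v_1(\xi)=0$, the function $\ell_1\circ\phi$ vanishes at $0$ but is not identically zero. Cancelling it in (7) with $j=1$ gives
$$E(f)\,\ell_1(\phi)=\theta\,(hh')(f).$$
Evaluation at $0$ shows that $\theta=0$. Cancelling once more gives $E\circ f\equiv0$.

Finally, $f$ is not constant, since otherwise $\langle\cdot,a\rangle-\|a\|^2$ would be a non-zero element of $\ker W$. So the range of $f$ has an interior point, and $E\equiv0$. ∎

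**Lemma 3.2.** *Let $\Omega\subset\mathbb B_d$ be an open ball about $0$. Let $\psi:\Omega\to\mathbb B_d$ be holomorphic, with $\psi(0)=0$ and*
$$h(\langle\psi(z),\psi(w)\rangle)=k(\langle z,w\rangle)\qquad(z,w\in\Omega).$$
*If $d=\infty$, assume that no non-zero homogeneous quadratic polynomial vanishes on $\psi(\Omega)$. Put $s=k_1/h_1$. Then $\psi=\sqrt s\,U$ for a linear unitary $U$, and $k_n=s^nh_n$ for all $n$.*

*Proof.* Using the local inverse of $h$ at $0$, write $h^{-1}(k(t))=\sum_{n\ge1}q_nt^n$, so that $q_1=s$. Let $\psi=\sum\psi_n$ be the homogeneous expansion. Taking $w=\lambda\xi$ with $\lambda$ small and comparing coefficients, we get
$$\langle\psi(z),\psi_n(\xi)\rangle=q_n\langle z,\xi\rangle^n.\tag{8}$$
Thus $\psi_1=\sqrt s\,U$ for a linear isometry $U$. For $n\ge2$, we have $\psi_n(\xi)\perp\operatorname{ran}U$ and $\|\psi_n(\xi)\|^2=q_n\|\xi\|^{2n}$. It remains to show that $U$ is onto and that $q_n=0$ for $n\ge2$.

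If $d<\infty$, then $U$ is onto, so $\psi_n=0$ and $q_n=0$ for $n\ge2$.

Let $d=\infty$, and suppose that $q_n\ne0$ for some $n\ge2$. By (8) and polarization, there are continuous linear functionals $\ell_1,\ell_2,m_1,m_2$ with
$$\ell_j(\psi(z))=z_j,\qquad m_j(\psi(z))=z_1^{n-1}z_j\qquad(j=1,2).$$
These four functionals are linearly independent. So $m_1\ell_2-m_2\ell_1$ is non-zero, yet it vanishes on $\psi(\Omega)$, a contradiction. Hence $\psi=\sqrt s\,U$. If $\eta\perp\operatorname{ran}U$, then $\langle\cdot,\eta\rangle^2$ vanishes on $\psi(\Omega)$, so $\eta=0$. ∎

**Proof of Theorem B.** If $k(t)=h(st)$ with $0<s\le1$, then $W_{1,\sqrt sI}$ is a co-isometry by (1). It is injective by the identity theorem, hence unitary.

Conversely, let $W$ be unitary. If $a=0$, then $c=1$ and $v\equiv1$, so $\delta$ is a unimodular constant. By (2) and (Q), Lemma 3.2 applies to $\psi=\phi$.

Let $a\ne0$. By Proposition 3.1, $h$ is a model, say with parameter $\rho$. Write $\Phi=\varphi_a^\rho$. The operator $T$ is self-adjoint and invertible, and
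$$Ta=a,\qquad T^2x=(1-\rho\|a\|^2)x+\rho\langle x,a\rangle a.$$
These relations give $\Phi(a)=0$, $\Phi\circ\Phi=\mathrm{id}$, and
$$1-\rho\langle\Phi(x),\Phi(y)\rangle=\frac{(1-\rho\|a\|^2)(1-\rho\langle x,y\rangle)}{(1-\rho\langle x,a\rangle)(1-\rho\langle a,y\rangle)}.$$
For $x,y$ near $a$, every factor is close to a positive number, so we may take powers:
$$h(\langle\Phi(x),\Phi(y)\rangle)=\frac{c\,h(\langle x,y\rangle)}{h(\langle x,a\rangle)\,h(\langle a,y\rangle)}.$$
For $\rho=0$, this last identity follows directly from $\Phi(x)=a-x$. By (2), the map $\psi=\Phi\circ\phi$ therefore satisfies the identity in Lemma 3.2 on a small ball $\Omega$.

We check the remaining hypothesis of the lemma when $d=\infty$. A model satisfies $2h_2=h_1(h_1+\rho)$, and $\rho=-h_1$ would make $h$ affine. Hence $h_2>0$, and $\mathcal H(h)$ contains all polynomials of degree at most two. If a homogeneous quadratic $Q$ vanishes on $\psi(\Omega)$, then $x\mapsto Q(a-Tx)$ lies in $\ker W$, by the identity theorem. So $Q=0$.

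Lemma 3.2 now gives $k_n=s^nh_n$ and $\phi(z)=\Phi(\sqrt s\,Uz)$ on $\Omega$. With $x=\sqrt s\,Uz$, the identity
$$(1-\rho\langle x,a\rangle)\phi(z)=a-Tx$$
extends to all $z\in\mathbb B_d$. If the scalar factor vanished somewhere, then $x=a$ there, which contradicts $\rho\|a\|^2<1$. So the formula for $\phi$ holds on all of $\mathbb B_d$.

In both cases, $s>1$ would give $h(1)=k(1/s)<k(1)$, contradicting (3). ∎

**Proof of Theorem A.** Let $W_{\delta,\phi}$ be unitary on $\mathcal H(h)$, and suppose that $\phi(0)\ne0$. By (3), $h(1)=\infty$, so $h$ is not affine. By Theorem B, $h$ is a model. A model with $\rho<1$ is bounded on $[0,1)$. Hence $\rho=1$ and $h=(1-t)^{-h_1}$, contrary to the hypothesis.

So $\phi(0)=0$. The conclusion and its converse now follow from the facts recalled after (1). ∎

**Remark 3.3.** Let $d=\infty$, $h=1+t$ and $k=1+(t+t^2)/2$. Let $\phi(z)=2^{-1/2}(z,z\otimes z)$, as in [HT, Remark 5.7], and identify the closed span of its range with $\ell^2$. By (1), $W_{1,\phi}:\mathcal H(h)\to\mathcal H(k)$ is a co-isometry. It is injective, since $\mathcal H(h)$ consists of affine functions and $\phi(0)=0$. So Theorem B fails for this affine $h$.

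## 4. Co-isometries on $\mathbb B_\infty$

From now on, $d=\infty$ and $k=h$. The key observation is that $\delta$ is asymptotically constant along any orthonormal sequence.

**Lemma 4.1.** *Let $W_{\delta,\phi}$ be a co-isometry on $\mathcal H(h)$ with $a=\phi(0)\ne0$. Then (S) holds for a unique pgf $p$. For every orthonormal sequence $(e_j)$,*
$$\lim_{j\to\infty}\langle\phi_n(e_j),\phi_m(e_j)\rangle=\begin{cases}p_n,&n=m,\\0,&n\ne m.\end{cases}\tag{9}$$

*Proof.* Fix $\lambda\in\mathbb D$. The functions $G_j=h(\langle\cdot,\lambda e_j\rangle)-1$ are pairwise orthogonal in $\mathcal H(h)$ and have equal norms. Since $\delta\in\mathcal H(h)$,
$$\delta(\lambda e_j)-\delta(0)=\langle\delta,G_j\rangle\to0.$$
Thus $v(\lambda e_j)\to1$.

The functions
$$P_j(\lambda,\mu)=\langle\phi(\lambda e_j),\phi(\bar\mu e_j)\rangle=\sum_{n,m}\langle\phi_n(e_j),\phi_m(e_j)\rangle\lambda^n\mu^m$$
are holomorphic on $\mathbb D^2$ and bounded by $1$. By Montel's theorem they have locally uniform subsequential limits. Let $P$ be any such limit. Since $P(0,0)=\|a\|^2<1$, the maximum principle gives $|P|<1$. By (2),
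$$h(P(\lambda,\mu))=c\,h(\lambda\mu).$$

As $h'(\|a\|^2)>0$, the function $P$ depends only on $\lambda\mu$ near the origin. Its Taylor series therefore has the form $P(\lambda,\mu)=p(\lambda\mu)$. Here $p:\mathbb D\to\mathbb D$ is holomorphic, $p(0)=\|a\|^2$, and $h\circ p=ch$. Each $p_n$ is a limit of numbers $\|\phi_n(e_j)\|^2$, so $p_n\ge0$.

Since $c>1$ and $h$ is strictly increasing on $[0,1)$, we have $t<p(t)<1$ there. Hence $p(1)=1$. Monotonicity of $h$ also shows that (S) determines $p$. So all subsequential limits agree, and (9) follows. ∎

**Proof of Theorem C, part 1.** Necessity is Lemma 4.1.

For sufficiency we use the standard tensor embedding (compare [AM]). Given $p$, choose a linear isometry $J:\bigoplus_{n\ge0}(\ell^2)^{\otimes n}\to\ell^2$ that sends $\sqrt{p_0}\oplus0\oplus\cdots$ to $a$. Put
$$\phi(z)=J\Big(\bigoplus_{n\ge0}\sqrt{p_n}\,z^{\otimes n}\Big),\qquad\delta=h(\|a\|^2)^{-1/2}.$$
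Then $\phi(0)=a$ and $\langle\phi(z),\phi(w)\rangle=p(\langle z,w\rangle)$. Since $p_0<1$, the map $\phi$ sends $\mathbb B_\infty$ into itself. Equation (S) is now exactly (1). ∎

**Proof of Theorem C, part 2.** Differentiating (S) at $0$ gives $p_1>0$.

Suppose that $\phi=\varphi_a\circ V$. Then every vector $\phi_n(e_j)$ lies in $\operatorname{span}\{a,Ve_j\}$. For $n\ge2$, the Gram determinant of $\phi_0(e_j),\phi_1(e_j),\phi_n(e_j)$ is therefore zero. By (9), $p_0p_1p_n=0$. So $p$ is affine.

Conversely, let $p$ be affine. If the space is an $\mathcal H_\gamma$, then $\phi=\varphi_a\circ V$ by [HT, Theorem 4.1]. Assume that it is not. Since $h(1)=\infty$, the function $h$ is then not a model, so $E\not\equiv0$.

Choose inductively an orthonormal sequence with $v_1(e_j)=v_2(e_j)=0$. Then $\beta(e_j,e_j)=0$, and (9) gives
$$\|C(e_j,e_j)\|^2=4\|\phi_2(e_j)\|^2\to4p_2=0.$$
Multiply (6) by $h'(f)^2$, use (4), and cancel $h(f)$. This yields
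$$h_1^2\,(Eh)(f(z))\,\langle z,e_j\rangle^2=h'(f(z))^3\langle\phi(z),C(e_j,e_j)\rangle.$$
Since $|f|\le\|a\|$, the right side tends to $0$ uniformly on $\mathbb B_\infty$.

Fix $z_0\in\mathbb B_\infty$ and $0<r<1-\|z_0\|$. For large $j$, we have $|\langle z,e_j\rangle|\ge r/2$ on the circle $z=z_0+\lambda e_j$, $|\lambda|=r$. So the maximum of $|(Eh)\circ f|$ on this circle tends to $0$. By the maximum principle, $(Eh)(f(z_0))=0$.

Thus $E\circ f\equiv0$, and $f$ must be constant. Hence $v\equiv1$. By (2), (S), local injectivity of $h$ at $\|a\|^2$ and the identity theorem,
$$\langle\phi(z),\phi(w)\rangle=p(\langle z,w\rangle)=\|a\|^2+(1-\|a\|^2)\langle z,w\rangle.$$
It follows that $Vz=(a-\phi(z))/\sqrt{1-\|a\|^2}$ preserves inner products and takes values in $a^\perp$. So $V$ extends to a linear isometry, and $\phi=\varphi_a\circ V$. ∎

Equation (S) says that $(h_n)$ is a left eigenvector of the transition matrix of the Galton–Watson process with offspring law $(p_n)$. See [Mai] for a description of such measures in the subcritical case. The construction below is the classical one behind Yaglom limits and stationary measures [AN]. We include the argument for completeness.

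**Proof of Theorem C, part 3.** We saw that (S) forces $p'(0)>0$ and $p(t)>t$ on $[0,1)$. The latter gives $p'(1)\le1$.

Conversely, let $p(0)>0$, $p'(0)>0$ and $m=p'(1)\le1$. The function $p(t)-t$ is analytic and non-increasing on $[0,1)$, is positive at $0$, and tends to $0$ at $1$. Hence $t<p(t)<1$ on $[0,1)$. So the iterates $t_j=p^{\circ j}(0)$ increase strictly to $1$. The increments $t_{j+1}-t_j$ are non-increasing, since $p'\le1$. Put
$$Y_j(t)=\frac{p^{\circ j}(t)-t_j}{t_{j+1}-t_j}.$$
These series have non-negative coefficients and satisfy $Y_j(0)=0$ and $Y_j(t_i)\le i$. A subsequence therefore converges locally uniformly on $\mathbb D$ to a series $Y$ with non-negative coefficients and $Y(0)=0$.

For $t\in[0,1)$, the mean value theorem gives $Y_j(p(t))=1+p'(\theta_j)Y_j(t)$ for some $\theta_j\in[t_j,1)$. Hence
$$Y\circ p=1+mY.$$
In particular, $Y$ is not constant, and $mY'(0)=Y'(p(0))p'(0)>0$.

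If $m=1$, then $h=e^Y$ is admissible and $h\circ p=e\,h$.

If $m<1$, then $(1-m)Y(t_i)=1-m^i$, so $(1-m)|Y|<1$ on $\mathbb D$. Then $h=1/(1-(1-m)Y)$ is admissible and $h\circ p=h/m$.

In both cases, evaluation at $0$ identifies the constant as $h(p(0))$. ∎

Theorem C also extends the co-isometric rigidity theorem of [HT] beyond bounded kernels.

**Corollary 4.2.** *If $\mathcal H(h)$ has a non-trivial co-isometry $W_{\delta,\phi}$, then $h_n>0$ for all $n$, and there are $b,c>0$ with*
$$h(t)\ge c^{-1}(1-t)^{-b}\qquad(0\le t<1).$$
*In particular, the Dirichlet-type space on $\mathbb B_\infty$ with $h(t)=\frac1t\log\frac1{1-t}$ has only trivial co-isometric weighted composition operators.*

*Proof.* Let $h\circ p=ch$ as in (S). Since $h(1)=\infty$, the function $h$ is not a polynomial. The series $h\circ p$ dominates $h(p_0+p_1t)$ coefficientwise, so
$$c\,h_n\ge p_1^n\,h^{(n)}(p_0)/n!>0.$$

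By convexity, $1-p(t)\ge(1-p_0)(1-t)$. So $t_j=p^{\circ j}(0)$ satisfies $1-t_j\ge(1-p_0)^j$, and $h(t_j)=c^j$. Define $b>0$ by $(1-p_0)^{-b}=c$. If $(1-p_0)^{j+1}<1-t\le(1-p_0)^j$, then $t\ge t_j$, and hence $h(t)\ge c^j\ge c^{-1}(1-t)^{-b}$. ∎

## 5. Proof of Theorem D

Each of the three conditions implies $h(1)=\infty$, so assume this. Then $h$ is a real-analytic diffeomorphism of some interval $(-\epsilon,1)$ onto an open interval containing $[1,\infty)$. Put
$$g=h/h',\qquad P(\tau,t)=h^{-1}(e^\tau h(t)).$$
The function $P$ is real-analytic near $[0,\infty)\times[0,1)$, and
$$\partial_\tau P=g(P),\qquad P(0,t)=t.\tag{10}$$
This has the form of the backward equation of a continuous-time branching process [AN]. Let $y_n(\tau)$ be the $n$-th Taylor coefficient of $P(\tau,\cdot)$ at $0$.

The implication $1\Rightarrow2$ is clear.

**$2\Rightarrow3$.** By Theorem C, $P(\tau,\cdot)$ is a pgf for a sequence of positive numbers $\tau=\log h(\|a\|^2)$ tending to $0$. For $n\ge2$ we have $y_n(0)=0$, and so $y_n'(0)\ge0$. By (10), $y_n'(0)$ is the $n$-th Taylor coefficient of $g$.

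**$3\Rightarrow1$.** We use the following consequence of Pringsheim's theorem. If a function is real-analytic at every point of $[0,1)$, and all but finitely many of its Taylor coefficients at $0$ are non-negative, then its Taylor series converges to it on $[0,1)$.

Applied to $g$, this gives $g^{(i)}\ge0$ on $[0,1)$ for $i\ge2$. We have $y_0(\tau)\in[0,1)$ for $\tau\ge0$. For $n\ge1$, equation (10) gives
$$y_n'=g'(y_0)\,y_n+\sum_{i=2}^n\frac{g^{(i)}(y_0)}{i!}\sum_{\substack{n_1+\dots+n_i=n\\n_1,\dots,n_i\ge1}}y_{n_1}\cdots y_{n_i},\qquad y_n(0)\ge0.$$
The double sum involves only $y_0,\dots,y_{n-1}$. By induction and an integrating factor, $y_n(\tau)\ge0$ for all $n$ and all $\tau\ge0$.

By Pringsheim's theorem again, $P(\tau,t)=\sum y_n(\tau)t^n$ on $[0,1)$. Since $t\le P(\tau,t)<1$, this series is a pgf. For $a\ne0$, it solves (S) when $\tau=\log h(\|a\|^2)$, and Theorem C applies. For $a=0$, take the identity operator. ∎

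## 6. Proof of Theorem E

For $\operatorname{Re}\tau>0$ and $t\in\mathbb C\setminus[1,\infty)$, define, using the principal square root,
$$P(\tau,t)=1-\big(\tau+(1-t)^{-1/2}\big)^{-2}.$$
Let $r_n(\tau)$ be its Taylor coefficients at $t=0$, and put $r_n=r_n(1)$. We will show that $P(1+F(z)+\overline{F(w)},\langle z,w\rangle)$ is a positive definite kernel when $F=\varepsilon q$ and $\varepsilon$ is small.

**Step 1: coefficient estimates.** The function $P(\tau,\cdot)$ is bounded and holomorphic on the slit plane. Its boundary values at $t=1+y\pm i0$, $y>0$, are $1+y/(1\mp i\tau\sqrt y)^2$. Cauchy's formula on a keyhole contour gives
$$r_n(\tau)=\frac{2\tau}{\pi}\int_0^\infty\frac{y^{3/2}\,dy}{(1+\tau^2y)^2(1+y)^{n+1}}\qquad(n\ge1).$$
Also $r_0(\tau)=1-(1+\tau)^{-2}$. In terms of the beta function, $r_n=\frac2\pi\mathrm B(\frac52,n+\frac12)$, and this formula also gives the correct value $r_0=3/4$. Hence
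$$r_n>0,\qquad\frac{r_n}{r_{n+1}}=\frac{n+3}{n+1/2}\le6.\tag{11}$$

If $|\tau-1|\le1/5$, then $|\tau^2-1|<1/2$, so $|1+\tau^2y|\ge(1+y)/2$. Therefore $|r_n(\tau)|\le5r_n$ for $n\ge1$. The same bound holds for $n=0$, since $|r_0(\tau)|\le2$. By Cauchy's estimates, for $|\sigma|<1/5$,
$$r_n(1+\sigma)=r_n\sum_{m\ge0}u_{n,m}\sigma^m,\qquad u_{n,0}=1,\quad|u_{n,m}|\le5^{m+1}.\tag{12}$$

**Step 2: positivity.** Let $\mathcal R$ be the Hilbert space on $\mathbb B_\infty$ with kernel $R(z,w)=\sum r_n\langle z,w\rangle^n$, and put $R_w=R(\cdot,w)$.

By (11), the kernel $(6-\langle z,w\rangle)R(z,w)$ is positive definite. By the Schur product theorem, so is $(6-\langle z,\xi\rangle\langle\xi,w\rangle)R(z,w)$ for each unit vector $\xi$. Thus every continuous linear functional, and hence every polynomial, is a multiplier of $\mathcal R$. Take $\varepsilon$ so small that the operator $M$ of multiplication by $F=\varepsilon q$ has norm at most $1/100$. Then also $|F|\le1/100$ on the ball.

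The space $\mathcal R$ is the orthogonal sum of its homogeneous parts. Let $D_m$ act as the scalar $u_{n,m}$ on the part of degree $n$. Then $D_0=I$ and $\|D_m\|\le5^{m+1}$. Define
$$S=\sum_{i,j\ge0}\binom{i+j}{i}M^iD_{i+j}M^{*j}.$$
The series converges absolutely in norm, and
$$\|S-I\|\le\sum_{m\ge1}5^{m+1}(2/100)^m=5/9.$$
Since $M^*R_w=\overline{F(w)}R_w$, equation (12) gives
$$\langle SR_w,R_z\rangle=P\big(\tau(z,w),\langle z,w\rangle\big),\qquad\tau(z,w)=1+F(z)+\overline{F(w)}.$$
The right side is a Hermitian kernel, so $S$ is self-adjoint. As $\|S-I\|<1$, the operator $S$ is positive.

**Step 3: the symbol.** The space $\mathcal R$ is separable and infinite-dimensional. Let $J:\mathcal R\to\ell^2$ be antiunitary, and put $\phi(z)=JS^{1/2}R_z$. Then
$$1-\langle\phi(z),\phi(w)\rangle=\zeta^{-2},\qquad\zeta=\tau(z,w)+(1-\langle z,w\rangle)^{-1/2}.$$
For $w=z$, the number $\zeta$ is positive, so $\|\phi(z)\|<1$. In general $\operatorname{Re}\zeta>0$, so the principal value of $(1-\langle\phi(z),\phi(w)\rangle)^{-1/2}$ is $\zeta$. Therefore
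$$h(\langle\phi(z),\phi(w)\rangle)=e^{\tau(z,w)}\,h(\langle z,w\rangle).$$
This is (1) with $\delta=e^{-1/2-F}$. ∎
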